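\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[A short proof of Kawanaka's identity]{A short proof of Kawanaka's identity for Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The product formula for the sum of all Schur functions has several analogues for Macdonald polynomials. One of them, conjectured by Kawanaka and proved by Langer, Schlosser and Warnaar, mixes the parameters $(q,t)$ with their squares. We deduce it from a difference of two squares and the rule for commuting a translation operator past a multiplication operator. Four classical properties of the Macdonald polynomials are assumed, and everything else is proved.
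\end{abstract}

\maketitle

Kawanaka's identity evaluates a sum of Macdonald polynomials with parameters $(q^2,t^2)$ against weights with parameters $(q,t)$. It is the main result of the second part of Langer's thesis \cite{LANGER}. The purpose of this note is to give a proof which needs no sums over strips, no residues and no hypergeometric identities.

Section \ref{macdonald} lists the facts that we assume, states the identity and describes the earlier proofs. In section \ref{operators} we compute the matrix elements of a family of operators, and find that squaring the parameters splits each of them into two factors. Section \ref{theproof} uses this splitting to prove the identity.

\section{Macdonald Polynomials}\label{macdonald}

For the material in this section see Chapter VI of Macdonald \cite{MAC}. The plethystic notation is explained in \cite{GHT}.

\subsection{Notation}
Let $\Lambda$ be the ring of symmetric functions in $X=x_1+x_2+\cdots$ over $\mathbb{Q}(q,t)$. For an alphabet $A$, the power sum $p_n(A)$ is obtained by raising every letter ($x_i,q,t,u,z,\ldots$) to the $n$th power. To form $f(A)$ we expand $f\in\Lambda$ in power sums and substitute $p_n(A)$ for $p_n$, leaving the coefficients alone. Thus $p_n(-A)=-p_n(A)$. The ordinary sign is written $\epsilon$, so that $p_n(\epsilon)=(-1)^n$. We put $(a;q)_\infty=\prod_{k\geq0}(1-aq^k)$ and:
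\[ \Omega(A)=\sum_{n\geq0}h_n(A)=\exp\sum_{n\geq1}\frac{p_n(A)}{n}. \]
A bar denotes the substitution $(q,t)\mapsto(1/q,1/t)$, and a hat denotes the substitution $(q,t)\mapsto(q^2,t^2)$.

A box $s=(i,j)$ of a partition $\lambda$ has arm length $a(s)=\lambda_i-j$ and leg length $l(s)=\lambda'_j-i$. Let $n(\lambda)=\sum_i(i-1)\lambda_i$ and:
\[ c_\lambda=\prod_{s\in\lambda}\bigl(1-q^{a(s)}t^{l(s)+1}\bigr),\qquad
c'_\lambda=\prod_{s\in\lambda}\bigl(1-q^{a(s)+1}t^{l(s)}\bigr). \]

\subsection{Classical properties}
The Macdonald polynomials $P_\lambda(X)=P_\lambda(X;q,t)$ form a basis of $\Lambda$, and $P_\lambda$ is homogeneous of degree $|\lambda|$. We assume the following facts. The numbers refer to \cite[Chapter VI]{MAC}.

\begin{enumerate}
\item[(i)] The Cauchy identity, (4.13) and (6.19):
\[ \sum_\lambda\frac{c_\lambda}{c'_\lambda}P_\lambda(X)P_\lambda(Y)=\Omega\Bigl(XY\frac{1-t}{1-q}\Bigr). \]
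\item[(ii)] The specialization formula, (6.17):
\[ P_\lambda\Bigl(\frac{1-u}{1-t}\Bigr)=\frac{1}{c_\lambda}\prod_{(i,j)\in\lambda}(t^{i-1}-q^{j-1}u). \]
\item[(iii)] Koornwinder's symmetry, (6.6). If $\lambda$ and $\mu$ have at most $n$ parts, then the following is symmetric in $\lambda$ and $\mu$:
\[ P_\lambda(q^{\mu_1}t^{n-1}+q^{\mu_2}t^{n-2}+\cdots+q^{\mu_n})\,P_\mu(t^{n-1}+t^{n-2}+\cdots+1). \]
\item[(iv)] Invariance under inversion of the parameters, (4.14): $\overline{P}_\lambda=P_\lambda$.
\end{enumerate}

\subsection{Kawanaka's identity}
The following was conjectured in \cite{KAW}.

\begin{theorem}
As formal series in $X$ over $\mathbb{Q}(q,t)$ we have:
\begin{multline}\label{kawanaka}
\sum_\lambda\prod_{s\in\lambda}\frac{1+q^{a(s)}t^{l(s)+1}}{1-q^{a(s)+1}t^{l(s)}}\,P_\lambda(X;q^2,t^2)\\
=\prod_i\frac{(-tx_i;q)_\infty}{(x_i;q)_\infty}\prod_{i<j}\frac{(t^2x_ix_j;q^2)_\infty}{(x_ix_j;q^2)_\infty}.
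\end{multline}
\end{theorem}

The first proof is that of Langer \cite{LANGER} and Langer, Schlosser and Warnaar \cite{LSW}. Following Macdonald's treatment of similar sums, it adds one letter $z$ to the alphabet and applies the Pieri formulae, which in \cite{MAC} come after (i)--(iv). A calculation with arms and legs converts the resulting sums over strips into sums of rational functions over subsets, and these are compared by an induction on residues. Rains \cite{RAINS1} gave a second proof by means of elliptic hypergeometric integrals, and later found an elliptic analogue \cite{RAINS2}. Rains and Warnaar \cite{RW} proved a bounded version using virtual Koornwinder integrals.

We keep the induction on the number of letters, but we add the alphabet $z(1-q^2/t^2)$ in place of $z$. With this choice the two sums to be compared are diagonal matrix elements of $UW$ and $WU$, for two operators $U$ and $W$ which commute up to a scalar. This observation, Proposition \ref{recurrence}, is the new point of the proof.

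\section{Translation and multiplication operators}\label{operators}

The two propositions in this section are known, and we prove them in order to keep the argument self-contained. Proposition \ref{tesler} is due to Garsia, Haiman and Tesler \cite{GHT}. They deduce Koornwinder's symmetry from it, whereas we argue in the opposite direction. Proposition \ref{product} is due, in different notations, to Warnaar \cite{WAR} and to Carlsson, Nekrasov and Okounkov \cite{CNO}. Its derivation from Proposition \ref{tesler} follows \cite{CNO}; see also Mellit \cite{MEL}.

\subsection{A change of normalization}
We shall work with the modified Macdonald polynomials of \cite{GHT}, with $1/t$ in place of $t$. Define:
\begin{gather*}
H_\lambda(X)=t^{-n(\lambda)}c_\lambda P_\lambda\Bigl(\frac{X}{1-t}\Bigr),\qquad
w_\lambda=t^{-|\lambda|-2n(\lambda)}c_\lambda c'_\lambda,\\
\kappa=\frac{q}{t},\qquad M=\frac{(1-q)(1-t)}{t},\qquad
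D_\lambda=-1-M\sum_{(i,j)\in\lambda}q^{j-1}t^{1-i}.
\end{gather*}
Facts (i) and (ii) now read:
\begin{gather}
\sum_\lambda\frac{H_\lambda(X)H_\lambda(Y)}{w_\lambda}=\Omega\Bigl(\frac{XY}{M}\Bigr),\label{cauchy}\\
H_\lambda(1-u)=\prod_{(i,j)\in\lambda}(1-uq^{j-1}t^{1-i})=\Omega\Bigl(u\,\frac{1+D_\lambda}{M}\Bigr).\label{special}
\end{gather}
The extreme coefficients in \eqref{special} are $H_\lambda(1)=1$ and:
\[ \tau_\lambda:=H_\lambda(-1)=\prod_{(i,j)\in\lambda}(-q^{j-1}t^{1-i}). \]
Fact (iii) becomes:
\begin{equation}\label{symmetry}
H_\lambda(1+uD_\mu)\,H_\mu(1-u)=H_\mu(1+uD_\lambda)\,H_\lambda(1-u).
\end{equation}
Indeed, both sides are polynomials in $u$, and for $u=t^n$ with $n$ large we have $(1+uD_\mu)/(1-t)=\sum_{i=1}^nq^{\mu_i}t^{n-i}$. Finally, by fact (iv) and homogeneity, $\overline{H}_\lambda(X)$ is proportional to $H_\lambda(-X)$. Setting $X=1$ fixes the constant:
\begin{equation}\label{inversion}
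\overline{H}_\lambda(X)=H_\lambda(-X)/\tau_\lambda.
\end{equation}

\subsection{The inner product}
Define an inner product on $\Lambda$ by $\langle H_\lambda,H_\mu\rangle=\delta_{\lambda\mu}w_\lambda$. By \eqref{cauchy} it is characterized by:
\[ \langle\Omega(XY/M),f(X)\rangle=f(Y). \]
In particular the power sums $p_\lambda$ are orthogonal, and $\langle p_\lambda,p_\lambda\rangle$ is an integer multiple of $p_\lambda(M)$. For an alphabet $A$ not involving $X$, let:
\[ \cT(A)f=f(X+A),\qquad \cP(A)f=\Omega(AX/M)\,f(X). \]
These two operators are adjoint. To see that $\langle\cP(A)f,g\rangle=\langle f,\cT(A)g\rangle$ it is enough to take $f=\Omega(XY/M)$, and then both sides equal $g(Y+A)$. Directly from the definitions we have:
\begin{equation}\label{commute}
\cT(A)\,\cP(B)=\Omega(AB/M)\,\cP(B)\,\cT(A).
\end{equation}
We abbreviate $\cT=\cT(1)$ and $\cP=\cP(1)$.

\subsection{Tesler's identity}

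\begin{proposition}\label{tesler}
For all partitions $\lambda$ and $\mu$ we have:
\[ \langle\cT H_\lambda,\cT H_\mu\rangle=H_\lambda(D_\mu)/\tau_\lambda. \]
\end{proposition}

\begin{proof}
Since $\cT$ is invertible, we may define a second bilinear form on $\Lambda$ by $(\cT H_\lambda,\cT H_\mu)=H_\lambda(D_\mu)/\tau_\lambda$. The coefficient of $u^{|\lambda|+|\mu|}$ in \eqref{symmetry} shows that it is symmetric. We must prove that the two forms coincide.

Let $\nabla$ be the linear operator with $\nabla H_\lambda=\tau_\lambda H_\lambda$, so that $f(D_\mu)=(\cT\nabla f,\cT H_\mu)$ for every $f\in\Lambda$. Dividing \eqref{symmetry} by $\Omega(u/M)$ and using \eqref{special} gives:
\[ (\cP\cT H_\lambda)(uD_\mu)=(\cP\cT H_\mu)(uD_\lambda). \]
Take the coefficient of $u^n$, and write $[\,\cdot\,]_n$ for the homogeneous component of degree $n$. For $f=\cT H_\lambda$ and $g=\cT H_\mu$, and so by linearity for all $f,g\in\Lambda$, we obtain:
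\[ (\cT\nabla[\cP f]_n,\,g)=(f,\,\cT\nabla[\cP g]_n). \]
From now on let $f$ and $g$ be homogeneous of degrees $n$ and $m$. Then:
\begin{equation}\label{key}
(\cT\nabla f,\,g)=(f,\,\cT\nabla[\cP g]_n).
\end{equation}

If $n<m$ the right hand side is zero. The elements $\cT\nabla f$ with $n<m$ span all symmetric functions of degree less than $m$, so different degrees are orthogonal for $(\ ,\ )$. As $\cT$ only adds terms of lower degree, it may therefore be omitted on the right of \eqref{key}. The case $n=m$ now says that $\nabla$ is self-adjoint. Moving $\nabla$ across on the right, and then writing $f$ for $\nabla f$, we find that for $n>m$:
\[ ([\cT f]_m,\,g)=(f,\,h_{n-m}(X/M)\,g). \]
The products $h_{n-m}(X/M)\,g$ with $m<n$ span the component of degree $n$, so this relation determines the form recursively from $(1,1)=1$. The form $\langle\ ,\ \rangle$ has the same initial value, and it obeys the same relation because $\cT$ and $\cP$ are adjoint.
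\end{proof}

\subsection{A product formula}
Consider the following Laurent polynomial in $u$:
\begin{equation}\label{defN}
N_{\lambda\mu}(u)=\langle H_\lambda(X+1-u),\,H_\mu(X+1-\kappa/u)\rangle.
\end{equation}
The argument of $N_{\lambda\mu}$ is an ordinary variable. Thus $N_{\lambda\mu}(-1)$ is obtained by writing $\epsilon$ for $u$ on the right.

\begin{proposition}\label{product}
As formal Laurent series in $u$ we have:
\[ N_{\lambda\mu}(u)=\tau_\mu\,(\kappa/u)^{|\mu|}\;\Omega\Bigl(u\,\frac{1-D_\lambda\overline{D}_\mu}{M}\Bigr). \]
\end{proposition}

\begin{proof}
By Proposition \ref{tesler}:
\begin{equation}\label{first}
\langle\Omega(X/M)H_\lambda(X+1),\,H_\nu\rangle=H_\nu(D_\lambda)/\tau_\nu.
\end{equation}
Since $\overline{M}=M/\kappa$, one sees on power sums that $\overline{\langle f,g\rangle}=\langle\overline{f}(-X/\kappa),\overline{g}(-X)\rangle$. Apply the bar to \eqref{first}, with $\mu$ in place of $\lambda$, and multiply by $u^{|\nu|}$. Using \eqref{inversion} and $\overline{\tau}_\nu=1/\tau_\nu$ we get:
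\begin{equation}\label{second}
\langle\Omega(-uX/M)H_\mu(uX/\kappa-1),\,H_\nu\rangle=\tau_\mu\tau_\nu\,H_\nu(-u\overline{D}_\mu).
\end{equation}
Multiply \eqref{first} by \eqref{second}, divide by $w_\nu$ and sum over $\nu$. The factors $\tau_\nu$ cancel, and \eqref{cauchy} gives the first line below. In the other two lines each multiplication operator in turn is replaced by its adjoint:
\begin{align*}
\tau_\mu\,\Omega&(-uD_\lambda\overline{D}_\mu/M)\\
&=\langle\Omega(X/M)H_\lambda(X+1),\ \Omega(-uX/M)H_\mu(uX/\kappa-1)\rangle\\
&=\langle H_\lambda(X+1),\ \Omega(-u(X+1)/M)\,H_\mu(u(X+1)/\kappa-1)\rangle\\
&=\Omega(-u/M)\,\langle H_\lambda(X+1-u),\ H_\mu(u(X+1)/\kappa-1)\rangle.
\end{align*}
By homogeneity the last inner product is $(u/\kappa)^{|\mu|}N_{\lambda\mu}(u)$.
\end{proof}

We shall use this formula only through the following consequence.

\begin{corollary}\label{squares}
We have $\widehat{N}_{\lambda\mu}(u^2)=N_{\lambda\mu}(u)\,N_{\lambda\mu}(-u)$.
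\end{corollary}

\begin{proof}
The prefactors in Proposition \ref{product} match because $\widehat{\tau}_\mu=(-1)^{|\mu|}\tau_\mu^2$. The exponentials match because, for every rational function $A(q,t)$:
\[ \sum_{n\geq1}\frac{u^n+(-u)^n}{n}A(q^n,t^n)=\sum_{n\geq1}\frac{u^{2n}}{n}A(q^{2n},t^{2n}).\qedhere \]
\end{proof}

For example, if $\lambda$ and $\mu$ are single boxes then $N_{\lambda\mu}(u)=(q+1/t)-(u+\kappa/u)$, and the corollary is the factorization of a difference of two squares.

\section{The Proof}\label{theproof}

\subsection{Step one}
We first restate the identity in the new normalization. Let $M_n=p_n(M)=(1-q^n)(1-t^n)/t^n$, and define:
\[ K(X)=\sum_\mu\frac{\widehat{H}_\mu(X)}{w_\mu},\qquad
G(X)=\exp\Bigl(\sum_{n\ \mathrm{odd}}\frac{p_n(X)}{nM_n}+\sum_{n\geq1}\frac{p_n(X)^2}{2nM_{2n}}\Bigr). \]
Note that $w_\mu$ carries no hat. Since $\widehat{c}_\lambda=c_\lambda\prod_{s\in\lambda}(1+q^{a(s)}t^{l(s)+1})$, the left hand side of \eqref{kawanaka} is $K((1-t^2)X/t)$. The logarithm of the right hand side is:
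\[ \sum_{n\geq1}\frac{1-(-t)^n}{1-q^n}\,\frac{p_n}{n}+\sum_{n\geq1}\frac{1-t^{2n}}{1-q^{2n}}\,\frac{p_n^2-p_{2n}}{2n}. \]
The even terms of the first sum cancel the terms in $p_{2n}$ of the second, and what remains is $\log G((1-t^2)X/t)$. We must therefore show that $K=G$.

\subsection{Step two}
Let $C(z)=\Omega\bigl(z(1-\kappa)(1-\epsilon\kappa)/M\bigr)$.

\begin{proposition}\label{recurrence}
The series $K$ satisfies the recurrence:
\[ K\bigl(X+z(1-\kappa^2)\bigr)=C(z)\;\Omega\bigl(z(1-\kappa^2)X/\widehat{M}\bigr)\,K(X). \]
\end{proposition}

\begin{proof}
Consider the two operators:
\[ U=\cT(z(1-\kappa)),\qquad W=\cP(1-\epsilon\kappa)\,\cT(1-\epsilon). \]
The coefficient of $z^k$ in $U$ lowers degrees by exactly $k$. Hence $U$ acts on formal series, and each power of $z$ occurs in only finitely many terms of the sums below. Since translations commute, \eqref{commute} gives:
\[ UW=C(z)\,WU. \]
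By \eqref{defN}, the matrix elements of these operators are:
\[ \langle H_\lambda,UH_\mu\rangle=z^{|\mu|-|\lambda|}N_{\lambda\mu}(1),\qquad
\langle H_\mu,WH_\lambda\rangle=N_{\lambda\mu}(-1). \]

The recurrence states that $\widehat{U}K=C(z)\,\widehat{U}^*K$, where $\widehat{U}$ is translation by $z(1-\kappa^2)$ and $\widehat{U}^*$ is its adjoint for the inner product $\langle\ ,\ \rangle_2$ with parameters $(q^2,t^2)$. Pair each side with $\widehat{H}_\lambda$, and apply Corollary \ref{squares} at $u=1$. On the left we get:
\begin{align*}
\langle\widehat{H}_\lambda,\widehat{U}K\rangle_2
&=\sum_\mu\frac{z^{|\mu|-|\lambda|}\,\widehat{N}_{\lambda\mu}(1)}{w_\mu}\\
&=\sum_\mu\frac{\langle H_\lambda,UH_\mu\rangle\langle H_\mu,WH_\lambda\rangle}{w_\mu}
=\langle H_\lambda,UWH_\lambda\rangle,
\end{align*}
and on the right:
\begin{align*}
\langle\widehat{U}\widehat{H}_\lambda,K\rangle_2
&=\sum_\mu\frac{z^{|\lambda|-|\mu|}\,\widehat{N}_{\mu\lambda}(1)}{w_\mu}\\
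&=\sum_\mu\frac{\langle H_\lambda,WH_\mu\rangle\langle H_\mu,UH_\lambda\rangle}{w_\mu}
=\langle H_\lambda,WUH_\lambda\rangle.
\end{align*}
The first expression is $C(z)$ times the second, for every $\lambda$.
\end{proof}

\subsection{Step three}
The series $G$ satisfies the same recurrence. Indeed, replacing each $p_n$ by $p_n+z^n(1-\kappa^{2n})$ increases $\log G$ by:
\[ \sum_{n\geq1}\frac{z^n(1-\kappa^{2n})\,p_n}{nM_{2n}}
+\sum_{n\ \mathrm{odd}}\frac{z^n(1-\kappa^{2n})}{nM_n}
+\sum_{n\geq1}\frac{z^{2n}(1-\kappa^{2n})^2}{2nM_{2n}}. \]
The first sum is $\log\Omega(z(1-\kappa^2)X/\widehat{M})$. The other two are the odd and even parts of:
\[ \log C(z)=\sum_{n\geq1}\frac{z^n(1-\kappa^n)(1-(-\kappa)^n)}{nM_n}. \]

Both $K$ and $G$ have constant term $1$. By induction on $n$ they agree on the alphabet $(1-\kappa^2)(x_1+\cdots+x_n)$ for every $n$, and so:
\[ K\bigl((1-\kappa^2)X\bigr)=G\bigl((1-\kappa^2)X\bigr). \]
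The substitution $X\mapsto(1-\kappa^2)X$ multiplies each power sum by a nonzero scalar, and is therefore invertible. Hence $K=G$, and Kawanaka's identity \eqref{kawanaka} is proved. \qed

\end{document}
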